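\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Rsupp}{\mathrm{Rsupp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Reducing search to decision for rank metric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a polynomial time search-to-decision reduction for decoding random $\mathbb{F}_{q^m}$-linear codes in the rank metric, for every fixed $q$. It keeps the length of the code and changes the extension degree, the dimension and the error rank by constant factors. We also give a reduction that changes no parameter, at a cost of $q^w$ times a polynomial for errors of rank $w$.
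\end{abstract}

The central problem of rank-based cryptography is to decode a random $\mathbb{F}_{q^m}$-linear code. Security proofs often need more than the hardness of this problem: a noisy codeword should be indistinguishable from a random vector. For binary codes in the Hamming metric the two assumptions have been known to be equivalent since 1996. For $\mathbb{F}_{q^m}$-linear rank metric codes, as far as we know, no polynomial time reduction from search to decision was available, even with a change of parameters. \\

This paper gives one. We show that a distinguisher for $[n,k]$ codes over $\mathbb{F}_{q^m}$ with errors of rank $w$ can be used to decode random codes over $\mathbb{F}_{q^{2m}}$ of length $n$ and dimension about $k/2$, with errors of rank about $w/2$. A variant over $\mathbb{F}_{q^{3m}}$ also covers very small $w$ and has exponentially small failure probability. Both are stated in Theorem \ref{t-main}. The proof turns the distinguisher into a test for the bases of a $q$-matroid attached to the unknown error. After deriving some consequences we treat the case where all parameters have to be kept, and we end with a list of questions.

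\section{Search and decision}

Throughout, $K=\mathbb{F}_q$, $L=\mathbb{F}_{q^m}$ and $Q=q^m$. Vectors are rows and random choices are uniform and independent, unless we say otherwise. The \emph{rank} $\rk(e)$ of a vector $e\in L^n$ is the dimension of the $K$-span of its entries. The same definition applies to vectors over any extension of $K$.

\begin{definition}
Let $1\leq k<n$ and $1\leq w\leq\min\{m,n\}$. An \emph{instance with parameters $(m,n,k,w)$} is a pair $(G,y)$ with $y=xG+e$, where $G\in L^{k\times n}$ and $x\in L^k$ are random and $e\in L^n$ is a random vector of rank $w$. \\
A \emph{decoder} is a randomized algorithm with input $(G,y)$. It succeeds if it returns a vector $e^*$ of rank at most $w$ such that $y-e^*$ is in the row space of $G$. \\
A \emph{distinguisher} is a randomized algorithm $D$ that accepts or rejects a pair $(G,y)$. We write $D(G,y)$ for the probability that it accepts. Its \emph{advantage} is $|\E D(G,y)-\E D(G,y_0)|$, where $(G,y)$ is an instance and $y_0\in L^n$ is random.
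\end{definition}

Constructing a decoder is the \emph{search} version of the rank decoding problem, and constructing a distinguisher is the \emph{decision} version. In the \emph{syndrome form} of these problems the input is $(H,He^T)$ for a random $H\in L^{(n-k)\times n}$, and a distinguisher compares it with $(H,\sigma)$ for a random column $\sigma$. Conditioned on $G$ and $H$ having full rank, linear algebra converts either form into the other. \\

We need a few standard estimates.

\begin{lemma}\label{l-count}
Let $F$ be a finite field and let $a\leq b$. A random $a\times b$ matrix over $F$ has rank less than $a$ with probability at most $|F|^{a-b}$. A random square matrix is invertible with probability more than $1/4$. The number of $a$-dimensional subspaces of $F^b$ is at most $4|F|^{a(b-a)}$.
\end{lemma}
\begin{proof}
The probability that some row lies in the span of the earlier rows is at most $\sum_{i=0}^{a-1}|F|^{i-b}\leq|F|^{a-b}$. The second statement follows from $\prod_{i\geq1}(1-2^{-i})>1/4$. It implies the third, since there are at most $|F|^{ab}/|\GL_a(F)|$ subspaces.
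\end{proof}

It follows that $L^n$ contains at most $4q^{w(m+n-w)}$ vectors of rank at most $w$. So a random vector is within distance $w$ of the code with probability at most
\begin{equation}\label{e-gv}
4q^{w(m+n-w)-m(n-k)}.
\end{equation}
The same number bounds the probability that an instance has a solution $e^*\neq e$. The value of $w$ where the exponent vanishes is the \emph{Gilbert--Varshamov radius}. Below this radius a decoder gives a distinguisher: accept when decoding succeeds. A \emph{search-to-decision reduction} goes the other way. \\

For binary codes in the Hamming metric, Fischer and Stern \cite{FS} obtained such a reduction from the theorem of Goldreich and Levin \cite{GL}; see also \cite{AIK}. This method also works for $\mathbb{F}_2$-linear matrix codes, as shown by Chatterjee, Mu and Vasudevan \cite{CMV} and by Debris-Alazard, Gaborit, Neveu and Ruatta \cite{DGNR}. Its versions over larger alphabets \cite{GRS,MM} have a cost that is polynomial in the size of the field. For $L$-linear codes this size is $q^m$, which is exponential, because $m$ is usually proportional to $n$. \\
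The decision problem for $L$-linear codes has therefore been supported in a different way. Gaborit, Hauteville and Tillich \cite{GHT}, and Aguilar, Blazy, Deneuville, Gaborit and Z\'emor \cite{ABDGZ}, relate it to decoding in the \emph{Hamming} metric through the embedding of Gaborit and Z\'emor \cite{GZ}. It is pointed out in \cite{ABDGZ} that this reduction is not optimal. Indeed, Hamming decoding can be done in time $2^{O(n)}$, while the best known rank decoders take time $2^{\Theta(n^2)}$ when all parameters are proportional to $n$. The recent deterministic NP-hardness proofs \cite{Gab,GJV} concern the worst case and do not apply to random instances. \\

The table shows what can be decoded, given a distinguisher with advantage $\varepsilon$ for the parameters $(m,n,k,w)$. The precise hypotheses are in the theorems.

\begin{center}
\small
\begin{tabular}{|c|c|c|}
\hline
reduction & parameters of the decoder & calls \\
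\hline
Goldreich--Levin & $(m,n,k,w)$ & $\mathrm{poly}(q^m,n,1/\varepsilon)$ \\
Theorem \ref{t-same} & $(m,n,k,w)$ & $q^w\,\mathrm{poly}(\log q,n,1/\varepsilon)$ \\
Theorem \ref{t-main} & $(2m,n,\lfloor\frac{k-1}{2}\rfloor,\frac{w}{2}-O(\log\frac{mn}{\varepsilon}))$ & $\mathrm{poly}(q,m,n,1/\varepsilon)$ \\
Theorem \ref{t-main} & $(3m,n,\lfloor\frac{k-1}{3}\rfloor,\lceil\frac{w}{2}\rceil)$ & $\mathrm{poly}(q,m,n,1/\varepsilon)$ \\
\hline
\end{tabular}
\end{center}

\section{The $q$-matroid of an error}

A vector $e\in L^n$ of rank $w$ can be written as $e=\alpha Y$, where $\alpha\in L^w$ and $Y\in K^{w\times n}$ both have rank $w$. Choosing such $\alpha$ and $Y$ at random gives a random vector of rank $w$. The row space of $Y$ depends only on $e$ and is called the \emph{rank support} $\Rsupp(e)$. To decode, it suffices to find a generator matrix $C$ of $\Rsupp(e)$: the equation $y=x^*G+\beta C$ is linear in $x^*$ and $\beta$, it has a solution, and every solution gives a valid answer $e^*=\beta C$. \\

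We describe the rank support in the language of $q$-matroids, for which we refer to Jurrius and Pellikaan \cite{JP}.

\begin{definition}
Let $e\in L^n$ have rank $w$. The \emph{$q$-matroid of $e$} is the pair $M(e)=(K^n,r_e)$, where
\[ r_e(J)=\dim_K\{e\cdot v:v\in J\} \]
for every subspace $J$ of $K^n$. A \emph{basis} of $M(e)$ is a subspace $J$ with $r_e(J)=\dim J=w$. The \emph{loop space} of $M(e)$ is $\{v\in K^n:e\cdot v=0\}=\Rsupp(e)^\perp$.
\end{definition}

If $J$ is the row space of a matrix $X$, we also write $r_e(X)$ for $r_e(J)$. Note that $r_e(X)=\rk(YX^T)$. So $M(e)$ is the $q$-matroid that is associated in \cite{JP} to the code generated by $Y$. \\

A representation of $M(e)$ can be read off from the subspaces that differ from one basis by a single exchange. Let $u_1,\ldots,u_n$ be the unit vectors of $K^n$. For $B\in K^{w\times n}$ with rows $b_1,\ldots,b_w$ and $\kappa\in K$, let $B(i,l,\kappa)$ be the matrix $B$ with the row $b_i$ replaced by $u_l-\kappa b_i$.

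\begin{lemma}\label{l-exchange}
Suppose the rows of $B$ span a basis of $M(e)$. For all $i\leq w$ and $l\leq n$ there is an element $C_{il}\in K$ such that
\[ r_e(B(i,l,\kappa))=\left\{\begin{array}{ll}
w-1 & \text{if }\kappa=C_{il}, \\
w & \text{otherwise.}
\end{array}\right. \]
The matrix $C=(C_{il})$ is a generator matrix of $\Rsupp(e)$.
\end{lemma}
\begin{proof}
The elements $\beta_i=e\cdot b_i$ form a $K$-basis of the span of the entries of $e$. Define $C$ by $e_l=\sum_i C_{il}\beta_i$. Then $e=\beta C$, so $C$ generates $\Rsupp(e)$. The products of $e$ with the rows of $B(i,l,\kappa)$ are $e_l-\kappa\beta_i$ and the $\beta_j$ with $j\neq i$. The first of these is in the span of the others exactly when $\kappa=C_{il}$.
\end{proof}

\begin{example}
Let $q=2$, let $\theta\in L\setminus K$ and let $e=(1,\theta,1+\theta,0)$. The loop space is $\langle1110,0001\rangle$, and $b_1=1000$ and $b_2=0100$ span a basis. The rows of $B(1,3,1)$ are $1010$ and $0100$. Their sum is in the loop space, so $C_{13}=1$. In the same way we find that the rows of $C$ are $1010$ and $0110$.
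\end{example}

\begin{remark}\label{r-loops}
The usual way to use a distinguisher is to let it test a guess for one linear combination of the entries of the error. In our setting this tests whether a vector is in the loop space. A random vector passes with probability only $q^{-w}$, so the test almost never tells us anything. By Lemma \ref{l-exchange}, a test for bases is much more useful: given one basis, $qnw$ answers determine the rank support. Moreover, $w$ random vectors span a basis with probability more than $1/4$.
\end{remark}

\section{Averaging}

A distinguisher is only known to work on average, and the decoder has just one instance from which to build all of its queries. We will use the next Lemma to show that a little extra randomness makes one instance behave like the average. It is a form of the well-known spectral gap of Grassmann graphs. For earlier uses of expansion to amplify success probabilities, see for example Hirahara and Shimizu \cite{HS}.

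\begin{lemma}\label{l-mix}
Let $F$ be a finite field and let $d'\leq d$. Let $X\in F^{d\times N}$ be random and let $X'$ consist of its first $d'$ rows. Let $f$ be a real function on $F^{d\times N}$.
\begin{itemize}
\item[(a)] If $f(SX)=f(X)$ for all $S\in\GL_d(F)$ and all $X$, then
\[ \Var\E[f(X)\mid X']\leq|F|^{d'-d}\Var f(X). \]
\item[(b)] If $f(X)$ depends only on $X'$ and $\bar f(X)=\E_S f(SX)$ with $S\in\GL_d(F)$ random, then
\[ \Var\bar f(X)\leq|F|^{d'-d}\Var f(X). \]
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $f$ has mean zero. Fix a nontrivial additive character $\psi$ of $F$, put $\chi_W(X)=\psi(\mathrm{tr}(W^TX))$ for $W\in F^{d\times N}$, and write $f=\sum_{W\neq0}\hat f(W)\chi_W$. \\
For (a), note that $\chi_W(SX)=\chi_{S^TW}(X)$, so $\hat f$ is constant on the orbits of $\GL_d(F)$. The conditional expectation keeps the terms for which the last $d-d'$ rows of $W$ vanish. A random element of $\GL_d(F)$ maps a nonzero column to a random nonzero column. Hence in every nonzero orbit the proportion of terms that are kept is at most $(|F|^{d'}-1)/(|F|^d-1)\leq|F|^{d'-d}$. Now apply Parseval's identity. \\
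For (b), the function $\bar f$ is invariant. By the Cauchy--Schwarz inequality and (a),
\[ \|\bar f\|_2^2=\E[f\bar f]=\E\big[f\cdot\E[\bar f\mid X']\big]\leq\|f\|_2\,|F|^{(d'-d)/2}\,\|\bar f\|_2, \]
which gives the claim.
\end{proof}

We first apply this to the code. Let $D$ be a distinguisher for the parameters $(m,n,k,w)$. For any $e\in L^n$ put
\[ p(e)=\E_{G,x}\,D(G,xG+e). \]

\begin{definition}
Let $k_0<k$. The algorithm $D^*$ takes as input $G_0\in L^{k_0\times n}$ and $y_0\in L^n$. It extends $G_0$ by $k-k_0$ random rows to a matrix $G$, chooses $S\in\GL_k(L)$ and $z\in L^k$ at random, and runs $D$ on $(SG,y_0+zG)$.
\end{definition}

\begin{proposition}\label{p-code}
Adding an element of the row space of $G_0$ to $y_0$ does not change $D^*(G_0,y_0)$. For every $e\in L^n$ we have
\[ \E_{G_0}\big(D^*(G_0,e)-p(e)\big)^2\leq\frac{1}{4Q}. \]
\end{proposition}
\begin{proof}
The first statement holds because $z$ is uniform. The function $f(G)=\E_{S,z}D(SG,zG+e)$ is invariant under $\GL_k(L)$ and has mean $p(e)$. It takes values in $[0,1]$, so its variance is at most $1/4$. Since $D^*(G_0,e)=\E[f(G)\mid G_0]$, the bound follows from Lemma \ref{l-mix}(a) with $F=L$.
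\end{proof}

\section{A polynomial time reduction}

This section is devoted to the proof of our main result. We count operations in $K$ and assume that the fields involved are given explicitly.

\begin{theorem}\label{t-main}
Let $s\in\{2,3\}$, let $0<\varepsilon\leq1$ and $0<\eta\leq1/2$, and let $k',w'$ be positive integers with $sk'\leq k-1$ and $2w'\leq w+1$. Put
\[ \gamma=\left\{\begin{array}{ll}
q^{w-\min\{m,n\}}+q^{2w'-w-1} & \text{if }s=2, \\
q^{w-\min\{m,n\}} & \text{if }s=3.
\end{array}\right. \]
There is a decoder for the parameters $(sm,n,k',w')$ that, given access to any distinguisher $D$ with advantage at least $\varepsilon$ for the parameters $(m,n,k,w)$, fails with probability at most
\[ \eta+2^{13}\,qm^2nw'\,\frac{\gamma}{\varepsilon^2}. \]
It makes $O\big(m^2(m+qnw')\,\varepsilon^{-2}\log^2(qmn/\eta)\big)$ calls to $D$, and the rest of its running time is polynomial in $q$, $m$, $n$, $1/\varepsilon$ and $\log(1/\eta)$.
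\end{theorem}

\begin{example}
Let $\ell$ be the least integer with $q^\ell\geq2^{16}qm^2n^2/\varepsilon^2$, and suppose that $\ell+2\leq w\leq\min\{m,n\}-\ell$. With $s=2$, $w'=\lfloor(w-\ell)/2\rfloor$ and $\eta=1/4$ we have $\gamma\leq2q^{-\ell}$, so the decoder succeeds with probability at least $1/2$. With $s=3$ we can take $w'=\lceil w/2\rceil$, however small $w$ is.
\end{example}

The bound in Theorem \ref{t-main} exceeds $1$ if $\varepsilon<6\gamma$, so for the rest of this section we assume $\varepsilon\geq6\gamma$. Note that $1/Q\leq\gamma$ and $w'\leq w$. \\

We start by finding two consecutive ranks that $D$ tells apart. Raising the noise in small steps is a standard device for lattices and for the Hamming metric, see \cite{PRS,BCD}. For $t\geq0$ put
\[ p_t=\E\,p(cZ), \]
where $c\in L^t$ and $Z\in K^{t\times n}$ are random. We can estimate $p_t$ without an instance, by running $D$ on pairs that we generate ourselves.

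\begin{lemma}\label{l-step}
Let $\delta=\varepsilon/(4m)$. There is a $t$ with $w\leq t<2m$ and $|p_{t+1}-p_t|\geq\delta$.
\end{lemma}
\begin{proof}
Let $t=w$. By Lemma \ref{l-count}, both $c$ and $Z$ have rank $w$, except with probability at most $q^{w-m}+q^{w-n}\leq2\gamma$. Conditioned on this, $cZ$ is a random vector of rank $w$. Now let $t=2m$. The entries of $c$ span $L$, except with probability at most $q^{-m}\leq\gamma$, and then $cZ$ is uniform in $L^n$. Therefore $|p_w-p_{2m}|\geq\varepsilon-3\gamma\geq\varepsilon/2$, and the triangle inequality finishes the proof.
\end{proof}

Our aim is to turn an instance with error $e=\alpha Y$ and a matrix $X$ into a query whose error is distributed as in $p_{t+1}$ if $r_e(X)=w'$, and as in $p_t$ if $r_e(X)=w'-1$. For this we add two copies of the instance. The first copy is complete, and it keeps the code random. The second copy is restricted to the row space of $X$, and it contributes $r_e(X)$ to the rank of the error.

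\begin{remark}\label{r-field}
Let us explain why a larger field is needed. If the instance were defined over $L$ and $U$ is the $K$-span of the entries of $e$, the entries of the new error would lie in a space $\lambda U+\mu U$. There are at most $4q^{w'(m-w')+m}$ spaces of this form, while $L$ has at least $q^{2w'(m-2w')}$ subspaces of dimension $2w'$. For $2\leq w'\leq m/7$ the proportion is exponentially small, so $D$ may behave arbitrarily on such errors. If instead $\alpha$ has entries in a proper extension of $L$, then two different projections of $\alpha$ to $L$ are independent.
\end{remark}

Let $L'$ be the extension of $L$ of degree $s$, with basis $\omega_1,\ldots,\omega_s$. We apply the trace $\Tr:L'\to L$ to vectors entry by entry. For a matrix $G$ over $L'$ with rows $g_1,\ldots,g_{k'}$, let $\Phi(G)$ be the matrix over $L$ with the $sk'$ rows $\Tr(\omega_ig_j)$. It generates the trace code: $\Tr(xG)$ is in the row space of $\Phi(G)$ for every $x\in(L')^{k'}$. The trace form is nondegenerate, so $\Phi$ is a bijection from $(L')^{k'\times n}$ to $L^{sk'\times n}$.

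\begin{definition}\label{d-test}
Let $G\in(L')^{k'\times n}$ and $y\in(L')^n$. Let $X\in K^{w'\times n}$, let $t\geq w$ and put $u=t+1-2w'\geq0$. The \emph{test of $X$ at level $t$} chooses at random
\begin{itemize}
\item a pair $\lambda,\mu\in L'$ that is linearly independent over $L$,
\item matrices $P\in\GL_n(K)$ and $R\in K^{w'\times n}$,
\item a vector $c\in L^u$ and a matrix $Z\in K^{u\times n}$.
\end{itemize}
It computes $T=\lambda P+\mu X^TR$ and runs $D^*$ on
\[ \big(\Phi(GT),\ \Tr(yT)+cZ\big). \]
\end{definition}

\begin{proposition}\label{p-test}
Fix $t\geq w$, a matrix $X\in K^{w'\times n}$ and a matrix $Y\in K^{w'\times n}$ of rank $w'$. Put $j=\rk(YX^T)$. The probability that the test of $X$ at level $t$ accepts $(G,xG+\alpha Y)$ does not depend on $x$; call it $A(G,\alpha)$. For random $G\in(L')^{k'\times n}$ and $\alpha\in(L')^{w'}$ we have
\[ \E_{G,\alpha}\big(A(G,\alpha)-p_{t+1-w'+j}\big)^2\leq7\gamma. \]
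\end{proposition}
\begin{proof}
Put $a=\Tr(\lambda\alpha)$ and $b=\Tr(\mu\alpha)$. The matrices $X,Y,P,R$ have entries in $K$, so
\[ \Tr(yT)+cZ=\Tr(xGT)+\tilde e,\qquad\text{where}\quad\tilde e=aYP+bYX^TR+cZ. \]
The vector $\Tr(xGT)$ is in the row space of $\Phi(GT)$. By Proposition \ref{p-code},
\[ A(G,\alpha)=\E\,D^*(\Phi(GT),\tilde e), \]
where the expectation is over the choices in Definition \ref{d-test}. This does not depend on $x$. We compare it with $p_\tau$, for $\tau=w'+j+u=t+1-w'+j$, in three parts. All norms are $L^2$-norms with respect to $(G,\alpha)$. \\
$\bullet$ Part 1. The code. Put $A_1(\alpha)=\E\,p(\tilde e)$. The matrix $T$ is singular exactly when $-\lambda/\mu$ is an eigenvalue of $X^TRP^{-1}$. This matrix has rank at most $w'$, so it has at most $w'$ nonzero eigenvalues. Since $-\lambda/\mu$ is uniform in $L'\setminus L$ and $w'\leq m\leq Q-1$, the probability that $T$ is singular is at most $w'/(Q^2-Q)\leq1/Q$. \\
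Fix $\alpha$ and all choices in Definition \ref{d-test}, with $T$ invertible. Then $\tilde e$ is fixed, while $\Phi(GT)$ is uniform because $G$ is. Jensen's inequality and Proposition \ref{p-code} give
\[ \|A-A_1\|^2\leq\E\big(D^*(\Phi(GT),\tilde e)-p(\tilde e)\big)^2\leq\frac1Q+\frac1{4Q}\leq\frac54\gamma. \]
$\bullet$ Part 2. The rank support. Write $YX^T=UV$, where $U\in K^{w'\times j}$ and $V\in K^{j\times w'}$ have rank $j$. Then
\[ \tilde e=(a,\,bU,\,c)\begin{pmatrix}YP\\VR\\Z\end{pmatrix}. \]
The three blocks are independent of each other and of $(a,b,c)$. The blocks $VR$ and $Z$ are uniform. The block $YP$ is uniform among the matrices of rank $w'$, so by Lemma \ref{l-count} it is within statistical distance $q^{w'-n}$ of a uniform matrix. For $v\in L^\tau$ let $g(v)=\E\,p(vZ')$ with $Z'\in K^{\tau\times n}$ random, and put
\[ g_0(a,b)=\E_c\,g(a,bU,c),\qquad A_2(\alpha)=\E_{\lambda,\mu}\,g_0(\Tr(\lambda\alpha),\Tr(\mu\alpha)). \]
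It follows that $\|A_1-A_2\|\leq q^{w'-n}\leq\min\{1,\gamma\}\leq\sqrt\gamma$. \\
$\bullet$ Part 3. The entries of the error. For fixed $\lambda$ and $\mu$ the $L$-linear map $\xi\mapsto(\Tr(\lambda\xi),\Tr(\mu\xi))$ from $L'$ to $L^2$ is onto. So for random $\alpha$ the pair $(a,b)$ is uniform, and $(a,bU,c)$ is uniform in $L^\tau$. Hence $A_2$ has mean $p_\tau$. It remains to bound its variance. \\
Let $s=2$. View a vector in $L^\tau$ as a $\tau\times m$ matrix over $K$. The function $g$ is invariant under $\GL_\tau(K)$, because $Z'$ is uniform, and $g_0$ arises from it by averaging over the last $u$ rows. By Jensen's inequality and Lemma \ref{l-mix}(a) with $F=K$,
\[ \Var A_2\leq\Var g_0\leq\tfrac14q^{-u}\leq\tfrac14q^{2w'-w-1}\leq\tfrac14\gamma. \]
Let $s=3$. We can generate $\lambda,\mu$ as the first two entries of $S(\omega_1,\omega_2,\omega_3)^T$ for a random $S\in\GL_3(L)$. Then $a$ and $b$ are the first two rows of $S\Phi(\alpha)$, where $\Phi(\alpha)$ is a uniform $3\times w'$ matrix over $L$. Lemma \ref{l-mix}(b) with $F=L$ gives $\Var A_2\leq1/(4Q)\leq\gamma/4$. \\
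Adding the three parts, we find $\|A-p_\tau\|\leq(\frac12\sqrt5+1+\frac12)\sqrt\gamma\leq\sqrt{7\gamma}$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{t-main})]
We describe the decoder, count its calls, and then bound the failure probability. \\
$\bullet$ Part 1. The decoder. Every probability below is estimated by repeated trials, with target error less than $\delta/8$. First compute estimates $\hat p_w,\ldots,\hat p_{2m}$ and choose $t$ with $w\leq t<2m$ such that $|\hat p_{t+1}-\hat p_t|$ is maximal. Next draw $\lceil4\ln(2/\eta)\rceil$ random matrices $B\in K^{w'\times n}$, and do the following for each of them.
\begin{enumerate}
\item For all $i\leq w'$, $l\leq n$ and $\kappa\in K$, estimate the probability that the test of $B(i,l,\kappa)$ at level $t$ accepts the input $(G,y)$. Call $(i,l,\kappa)$ \emph{low} if the estimate is closer to $\hat p_t$ than to $\hat p_{t+1}$.
\item If for every $(i,l)$ exactly one $\kappa$ gives a low triple, call it $C_{il}$. If moreover $y=x^*G+\beta C$ has a solution over $L'$, return $\beta C$.
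\end{enumerate}
Whenever the decoder returns a vector, this vector is a valid answer. \\
$\bullet$ Part 2. The cost. There are $O(m+qnw'\log(1/\eta))$ estimates. By Hoeffding's inequality, $O(\delta^{-2}\log(qmn/\eta))$ trials for each of them make all errors less than $\delta/8$, except with probability at most $\eta/2$. A trial consists of one call to $D$ and some linear algebra. This gives the stated bounds. \\
$\bullet$ Part 3. The failure probability. Write the error of the instance as $\alpha Y$ and fix $Y$. We replace $\alpha$, which is a random vector of rank $w'$, by a uniform element of $(L')^{w'}$. This changes all probabilities by at most $q^{w'-sm}\leq\gamma$. \\
For each $B$ the matrix $YB^T$ is uniform, so it is invertible with probability more than $1/4$. Except with probability at most $\eta/2$ this happens at least once; let $B$ be the first such matrix. Lemma \ref{l-exchange}, applied to any vector with rank support generated by $Y$, shows that each matrix $YB(i,l,\kappa)^T$ has rank $w'$ or $w'-1$. It also shows that the triples with rank $w'-1$ define a matrix $C$ with the same row space as $Y$. \\
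Both $t$ and $B$ are independent of $(G,\alpha)$, so we may condition on them and use Proposition \ref{p-test}. The value predicted there is $p_{t+1}$ if the rank is $w'$, and $p_t$ if it is $w'-1$. By Markov's inequality, the probability that one of the $qnw'$ acceptance probabilities is more than $\delta/8$ away from its predicted value is at most
\[ qnw'\cdot\frac{64\cdot7\gamma}{\delta^2}=7168\,qm^2nw'\,\frac{\gamma}{\varepsilon^2}. \]
Suppose none of these exceptional events occurs. Lemma \ref{l-step} gives $|\hat p_{t+1}-\hat p_t|>3\delta/4$. The estimate for a triple is at distance less than $3\delta/8$ from $\hat p_t$ if the rank is $w'-1$, and from $\hat p_{t+1}$ if the rank is $w'$. So the low triples are exactly those with rank $w'-1$. The decoder finds $C$, the linear system has a solution, and the decoder succeeds. The sum of the exceptional probabilities is at most $\eta+2^{13}qm^2nw'\gamma/\varepsilon^2$.
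\end{proof}

\section{Consequences}

In this section $q$ is fixed and $m,k,w$ are polynomially bounded functions of $n$ that are computable in polynomial time. \emph{Efficient} means randomized polynomial time. Our first consequence concerns the syndrome map, on which the pseudorandom generator of \cite{GHT} is built.

\begin{corollary}\label{c-prg}
Let $4\leq k<n$ and suppose $(\min\{m,n\}-w)/\log n\to\infty$. Assume that every efficient decoder for the parameters $(3m,n,\lfloor(k-1)/3\rfloor,\lceil w/2\rceil)$ has success probability at most $1/2$ for all large $n$. Then every efficient distinguisher for $(m,n,k,w)$ has negligible advantage. In particular, for a public random $H\in L^{(n-k)\times n}$, the output of the map
\[ L^w\times K^{w\times n}\to L^{n-k},\qquad(\alpha,Y)\mapsto H(\alpha Y)^T \]
on a random input is pseudorandom.
\end{corollary}
\begin{proof}
Suppose an efficient distinguisher has advantage at least $n^{-c}$ for some constant $c$ and infinitely many $n$. Apply Theorem \ref{t-main} with $s=3$, $\varepsilon=n^{-c}$ and $\eta=2^{-n}$. Since $\gamma$ is negligible, we obtain an efficient decoder whose success probability tends to $1$ along these $n$, a contradiction. For the last statement, pass to the syndrome form and note that $G$, $H$, $\alpha$ and $Y$ have full rank except with negligible probability.
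\end{proof}

This map is bilinear over $K$ and stretches $w(m+n)$ symbols to $m(n-k)$ symbols. \\

If the hardness assumptions specify the parameters only up to constant factors, we get an equivalence. Fix a function $W(n)\geq1$ with $W(n)=o(n)$, for example $\sqrt n$. Call the parameters \emph{admissible} if $m$, $k$ and $n-k$ are $\Theta(n)$ and $w=\Theta(W(n))$.

\begin{corollary}
The following are equivalent.
\begin{itemize}
\item[(H1)] For all admissible parameters, every efficient distinguisher has negligible advantage.
\item[(H2)] For all admissible parameters, every efficient decoder has negligible success probability.
\item[(H3)] For all admissible parameters, every efficient decoder fails with probability at least $2^{-\sqrt n}$ for all large $n$.
\end{itemize}
\end{corollary}
\begin{proof}
For admissible parameters the number \eqref{e-gv} is negligible, so (H1) implies (H2). Clearly (H2) implies (H3). If (H1) fails, we construct a decoder as in the proof of Corollary \ref{c-prg}. Its parameters are again admissible. Now $\gamma=2^{-\Omega(n)}$, so it fails with probability $2^{-\Omega(n)}$ for infinitely many $n$, and (H3) fails.
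\end{proof}

\section{Keeping all parameters}

We return to the test for the loop space from Remark \ref{r-loops}. It does not give polynomial time in general. However, it replaces the factor $q^{O(m)}$ of the Goldreich--Levin method by $q^w$, and it needs no change of parameters. We use the syndrome form and put $h=n-k$.

\begin{theorem}\label{t-same}
Let $0<\varepsilon\leq1$ and suppose there is an integer $d\leq n$ with
\[ d(m+n+2-d)\leq m(n-k)\qquad\text{and}\qquad q^{d-w}\geq2^{15}n/\varepsilon^2. \]
There is a decoder for $(m,n,k,w)$ that, given access to any distinguisher $D$ with advantage at least $\varepsilon$ for the same parameters, succeeds with probability at least $\varepsilon/4$. It makes $O(q^wn\,\varepsilon^{-2}\log(q^wn))$ calls to $D$ and does a polynomial amount of work per call.
\end{theorem}

The hypothesis says, roughly, that $w$ is at least a logarithmic amount below the Gilbert--Varshamov radius. The test adds a random matrix of rank one to $H$, as in the reduction of Micciancio and Mol \cite{MM}. Guessing a vector of the loop space at cost $q^w$ is also a step in the hybrid attack of Bardet, Briaud, Bros, Gaborit and Tillich \cite{BBBGT}. What we have to show is that the test is reliable on a single instance.

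\begin{lemma}\label{l-column}
Let $f:L^{h\times N}\to[0,1]$ be invariant under left multiplication by $\GL_h(L)$, and let $1\leq d\leq\min\{h,N\}$. For $v\in K^N$ put $f_v(X)=\E_z f(X+zv)$, where $z$ is a random column of length $h$ over $L$. If $X$ is random and $v$ is random in a subspace of $K^N$ of codimension $c$, then
\[ \E_{X,v}\big(f_v(X)-\E f\big)^2\leq\tfrac14q^{c-d-1}+4q^{d(m+N-d)-mh}. \]
\end{lemma}
\begin{proof}
We use the characters $\chi_W$ from the proof of Lemma \ref{l-mix}. The average of $\chi_W(X+zv)$ over $z$ is $\chi_W(X)$ if $Wv^T=0$, and it is zero otherwise. So the left hand side equals
\[ \sum_{W\neq0}|\hat f(W)|^2\,\Pr_v[Wv^T=0]. \]
Let $J_W\subseteq K^N$ be the sum of the rank supports of the rows of $W$. Then $Wv^T=0$ if and only if $v\in J_W^\perp$. If $\dim J_W>d$ this has probability at most $q^{c-d-1}$. Since $\Var f\leq1/4$, these $W$ contribute at most the first term. \\
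For every other $W$, the space $J_W$ is contained in a subspace $J$ of dimension $d$. Let $B$ be a generator matrix of $J$. The matrices with $J_W\subseteq J$ are those of the form $W=W'B$ with $W'\in L^{h\times d}$, and $\chi_{W'B}(X)=\chi_{W'}(XB^T)$. Therefore
\[ \sum_{W\neq0,\ J_W\subseteq J}|\hat f(W)|^2=\Var\E[f(X)\mid XB^T]. \]
This conditional expectation is a $\GL_h(L)$-invariant function of the uniform $h\times d$ matrix $XB^T$, with values in $[0,1]$. The matrices of rank $d$ form a single orbit, so by Lemma \ref{l-count} the variance is at most $Q^{d-h}$. Summing over the at most $4q^{d(N-d)}$ choices of $J$ gives the second term.
\end{proof}

\begin{proof}[Proof (Theorem \ref{t-same})]
The hypotheses imply $w<d<h$. By running $D$ on $(SH,S\sigma)$ for a random $S\in\GL_h(L)$, we may assume that $D$ is an invariant function on $L^{h\times(n+1)}$. This does not change the advantage. Let $\pi_0$ be the mean of $D$ and let $\pi(e)=\E_HD(H,He^T)$. Since $\E|\pi(e)-\pi_0|\geq\varepsilon$, we have $|\pi(e)-\pi_0|\geq\varepsilon/2$ for a fraction at least $\varepsilon/2$ of the errors. We fix such an error $e$, with loop space $V$, and show that we can decode with probability at least $1/2$. \\
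$\bullet$ Part 1. The test. For $v\in K^n$ put
\[ A(v)=\E_z\,D(H+zv,He^T). \]
The decoder can estimate this number from its input. Let $\pi_v=\pi(e)$ if $v\in V$ and $\pi_v=\pi_0$ otherwise. We claim that for random $H$ and $v\in K^n$,
\begin{equation}\label{e-loop}
\E_{H,v}\big(A(v)-\pi_v\big)^2\leq8q^{-d}.
\end{equation}
For $N\leq n+1$ the second term in Lemma \ref{l-column} is at most $4q^{-d}$, by the choice of $d$. \\
If $v\in V$, then $(H+zv)e^T=He^T$. So $A(v)=f_v(H)$ for the invariant function $f(H)=D(H,He^T)$. We have $v\in V$ with probability $q^{-w}$, so by Lemma \ref{l-column} with $c=w$ these vectors contribute at most $q^{-w}(\frac14q^{w-d-1}+4q^{-d})\leq3q^{-d}$. \\
If $v\notin V$, let $z_0$ be a random column and put $H'=H+z_0v$. Then $He^T=H'e^T-(e\cdot v)z_0$, so the matrix $X=(H'\mid He^T)$ is uniform in $L^{h\times(n+1)}$. Moreover $A(v)=D_{(v,0)}(X)$. By Lemma \ref{l-column} with $N=n+1$ and $c=1$, these vectors contribute at most $\frac14q^{-d}+4q^{-d}\leq5q^{-d}$. This proves \eqref{e-loop}. \\
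$\bullet$ Part 2. The decoder. Draw $8nq^w$ random vectors $v\in K^n$. Estimate $\pi_0$ and all the $A(v)$, using $O(\varepsilon^{-2}\log(q^wn))$ trials for each, so that all errors are less than $\varepsilon/16$ except with probability at most $1/8$. Keep $v$ if the estimates for $A(v)$ and $\pi_0$ differ by more than $\varepsilon/4$. \\
By \eqref{e-loop}, the probability that $|A(v)-\pi_v|>\varepsilon/8$ for one of the vectors drawn is at most $2^{12}nq^{w-d}/\varepsilon^2\leq1/8$. If neither exception occurs, we keep exactly those vectors that are in $V$. As long as the vectors drawn from $V$ do not span $V$, the next draw enlarges their span with probability at least $q^{-w}/2$. So the expected number of draws needed is at most $2nq^w$, and $8nq^w$ draws suffice except with probability at most $1/4$. \\
With probability at least $1/2$ we thus find $V$, and with it a generator matrix $C$ of $V^\perp=\Rsupp(e)$. We solve the linear system $HC^T\beta^T=He^T$ and return $\beta C$.
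\end{proof}

\section{Further research directions}

Theorem \ref{t-main} runs in polynomial time but changes the parameters. Theorem \ref{t-same} keeps them, but runs in polynomial time only if $q^w$ is polynomially bounded. We do not know whether one reduction can do both for all $w$. Remark \ref{r-field} shows where our method breaks down if the field has to stay the same. Passing from $(sm,k')$ to $(m,sk')$ preserves the number of codewords, like the exchange between modulus and dimension for learning with errors in \cite{BLPRS}. A reduction in the opposite direction, even at the price of a constant factor in the rank, would remove the change of field. \\

Our decoder tries all $\kappa\in K$ in Lemma \ref{l-exchange}. This is harmless for the small base fields that are used in practice. Is there a reduction whose cost is polynomial in $\log q$? We have also made no attempt to optimize the constants, and the theorems should not be used as they stand to select concrete parameters. \\

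Finally, we have only treated unstructured codes with a single error. Efficient encryption schemes use quasi-cyclic or ideal codes \cite{ABDGZ}, or many errors whose entries lie in one common subspace. The matrix $T$ in Definition \ref{d-test} destroys the first kind of structure, and our queries do not have the right distribution for the second. It would be interesting to find a test for bases in these settings too.

\begin{thebibliography}{99}

\bibitem{ABDGZ}
C.~Aguilar, O.~Blazy, J.-C.~Deneuville, P.~Gaborit and G.~Z\'emor.
Efficient encryption from random quasi-cyclic codes.
\emph{IEEE Trans. Inform. Theory} 64, 2018. arXiv:1612.05572.

\bibitem{AIK}
B.~Applebaum, Y.~Ishai and E.~Kushilevitz.
Cryptography with constant input locality.
In \emph{CRYPTO 2007}.

\bibitem{BBBGT}
M.~Bardet, P.~Briaud, M.~Bros, P.~Gaborit and J.-P.~Tillich.
Revisiting algebraic attacks on MinRank and on the rank decoding problem.
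\emph{Des. Codes Cryptogr.} 91, 2023.

\bibitem{BCD}
M.~Bombar, A.~Couvreur and T.~Debris-Alazard.
Pseudorandomness of decoding, revisited: adapting OHCP to code-based cryptography.
In \emph{ASIACRYPT 2023}.

\bibitem{BLPRS}
Z.~Brakerski, A.~Langlois, C.~Peikert, O.~Regev and D.~Stehl\'e.
Classical hardness of learning with errors.
In \emph{STOC 2013}.

\bibitem{CMV}
R.~Chatterjee, C.~Mu and P.~N.~Vasudevan.
Public-key encryption from the MinRank problem.
arXiv:2510.03752, 2025.

\bibitem{DGNR}
T.~Debris-Alazard, P.~Gaborit, R.~Neveu and O.~Ruatta.
A MinRank-based encryption scheme \`a la Alekhnovich--Regev.
arXiv:2510.07584, 2025.

\bibitem{FS}
J.-B.~Fischer and J.~Stern.
An efficient pseudo-random generator provably as secure as syndrome decoding.
In \emph{EUROCRYPT 1996}.

\bibitem{Gab}
P.~Gaborit.
Maximum-likelihood decoding of Gabidulin codes is NP-hard even in dimension one.
arXiv:2610.34404, 2026.

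\bibitem{GHT}
P.~Gaborit, A.~Hauteville and J.-P.~Tillich.
RankSynd a PRNG based on rank metric.
In \emph{PQCrypto 2016}. arXiv:1603.05128.

\bibitem{GZ}
P.~Gaborit and G.~Z\'emor.
On the hardness of the decoding and the minimum distance problems for rank codes.
\emph{IEEE Trans. Inform. Theory} 62, 2016.

\bibitem{GJV}
V.~Gandikota, V.~Jha and S.~Venkitesh.
On the NP-hardness of rank-metric minimum distance and syndrome decoding, at every rate.
arXiv:2610.40825, 2026.

\bibitem{GL}
O.~Goldreich and L.~A.~Levin.
A hard-core predicate for all one-way functions.
In \emph{STOC 1989}.

\bibitem{GRS}
O.~Goldreich, R.~Rubinfeld and M.~Sudan.
Learning polynomials with queries: the highly noisy case.
\emph{SIAM J. Discrete Math.} 13, 2000.

\bibitem{HS}
S.~Hirahara and N.~Shimizu.
Hardness self-amplification: simplified, optimized, and unified.
In \emph{STOC 2023}.

\bibitem{JP}
R.~Jurrius and R.~Pellikaan.
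Defining the $q$-analogue of a matroid.
\emph{Electron. J. Combin.} 25(3), 2018. arXiv:1610.09250.

\bibitem{MM}
D.~Micciancio and P.~Mol.
Pseudorandom knapsacks and the sample complexity of LWE search-to-decision reductions.
In \emph{CRYPTO 2011}.

\bibitem{PRS}
C.~Peikert, O.~Regev and N.~Stephens-Davidowitz.
Pseudorandomness of Ring-LWE for any ring and modulus.
In \emph{STOC 2017}.

\end{thebibliography}

\end{document}
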